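\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Eff}{\mathrm{Eff}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\Cone}{Cone}
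\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Elliptic central charges for reductive gauge groups]{Elliptic central charges and solid torus partition functions for reductive gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that elliptic central charges of a GLSM are computed by solid torus partition functions for every connected reductive gauge group, every representation and every orbifold phase. Aleshkin and Liu proved this for the group $\bC^*$. The identity is exact when the level is bounded on the effective cone by an explicit piecewise quadratic function. This bound is sharp, and beyond it the identity holds as an asymptotic expansion. We also prove an elliptic grade restriction rule and wall crossing between arbitrary phases, and show that in higher rank interpolation can fail at every convergent level.
\end{abstract}

\maketitle
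\tableofcontents

\section{Introduction}

Consider a gauged linear sigma model (GLSM) built on a representation $V$ of a connected reductive group $G$. Each phase $\cX=[V^{ss}/G]$ has its own K-theoretic quasimap $I$-function. These series are expanded at different limit points of the K\"ahler torus, so to compare them one needs a function defined on the whole torus. Physics proposes the partition function on a solid torus, which is a Mellin--Barnes integral \cite{BDP,YS,JM}.

Aleshkin and Liu \cite{AL} made this precise for $G=\bC^*$. They pair the $I$-function with an elliptic cohomology class, called an elliptic brane, and call the result an elliptic central charge. It depends on a level structure \cite{RZ}. At the level given by the positive weights of $V$, they show that each brane on $\cX$ has a unique interpolation to $[V/G]$, and that its central charge is the solid torus partition function of the interpolation \cite[Theorems 4.1 and 4.3]{AL}. The equality is exact if the series converges, and asymptotic otherwise.

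In higher rank the closest result is due to Okounkov \cite{Ok}, following \cite{AO}. He proves unique interpolation and an integral formula for reductive groups, and also treats nonlinear targets and symplectic reductions. He assumes that the quotient stack has a polarization, which for $[V/G]$ forces $V$ to be self-dual, and the polarization fixes the level. Without self-duality there are explicit computations for projective spaces and Grassmannians \cite{JM,KLY}. The cohomological analogue for tori is proved in \cite{AL1}.

In this paper we remove the restrictions on the group, the representation and the level. Let $D_i$ be the weights of $V$ and $\alpha$ the roots of $G$. For a real cocharacter $\sigma$ put
\begin{equation}\label{eq:kappa}
\kappa(\sigma)=\sum_{D_i(\sigma)>0}D_i(\sigma)^2-\sum_{\alpha(\sigma)>0}\alpha(\sigma)^2,
\qquad
\Eff=\{\sigma \mid V^{\sigma\ge0}\cap V^{ss}\neq\emptyset\}.
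\end{equation}
A level is a quadratic form $Q$ on cocharacters. Our main result is Theorem~\ref{th:main}. It says that if
\begin{equation}\label{eq:range}
Q\le\kappa\quad\text{on }\Eff,
\end{equation}
then near the limit point of the phase the central charge of every brane on $[V/G]$, with any descendant insertion, converges and equals the solid torus partition function. If \eqref{eq:range} fails, then every nowhere vanishing brane on $\cX$ has a divergent central charge for some insertion. At every level the central charge is the asymptotic expansion of the integral, with a uniform error bound. The equivariant parameters need not be generic, so poles of higher order are allowed.

Theorem~\ref{th:EGRR} treats interpolation. It is unique throughout the range \eqref{eq:range}. It exists when $Q$ dominates the quadratic pieces of $\kappa$, provided that the stability condition is also generic for the maximal torus. Both statements apply in rank one and to framed symmetric quivers, and there every brane on $\cX$ has a unique integral representation. This last conclusion is false in general: for the Hirzebruch surface $\mathbb F_1$, no level in the range \eqref{eq:range} allows all branes to be interpolated. Wall crossing between any two phases follows in Proposition~\ref{pr:wall}.

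For nonabelian $G$ the main theorem does not follow from the case of the maximal torus, because $\kappa$ can be negative on the effective cone of the abelian quotient (Section~\ref{ss:negative}). We move the contour to a distant point, and on each polar stratum we stop as close to that point as possible. This is Langlands' contour shift, in the spirit of the residue lemmas of \cite{HO,Op}. Martin's abelianization argument \cite{Ma} then shows that a stratum contributes only if a moment map equation has a solution. The key new step is Lemma~\ref{le:positive}: such a solution forces $\kappa>0$, so the distant strata are negligible.

\subsection{Notations}
\begin{enumerate}
\item We fix $q$ with $0<|q|<1$ and a value of $\log q$. We put $\phi(x)=\prod_{m\ge0}(1-q^mx)$, $\theta(x)=\phi(x)\phi(q/x)$ and $E=\bC^*/q^{\bZ}$.
\item $H\subset G$ is a maximal torus with Lie algebra $\fh$, compact form $H_c$, cocharacter lattice $L$ and character lattice $M$. The Weyl group is $W$. We fix a system of positive roots.
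\item $\Log\colon H\to L_\bR$ is defined by $|s^\nu|=|q|^{\nu(\Log s)}$ for $\nu\in M$. Compact tori and their translates carry the invariant probability measure.
\item We fix an invariant form on $\fg$ that is rational and positive definite on $L_\bR$. It identifies $M_\bR$ with $L_\bR$.
\item For a representation $U$ and $\sigma\in L_\bR$, the space $U^{\sigma\ge k}$ is the sum of the weight spaces with $\nu(\sigma)\ge k$. The spaces $U^{\sigma=k}$ and so on are defined likewise.
\item If $H$ acts on $Y$ with finite stabilizers, a holomorphic germ at $0\in\fh$ defines a class in $H^*_H(Y,\bC)$ through its Taylor series.
\end{enumerate}

\section{Geometry of the model}

Let $\omega$ be a character of $G$. We assume that the $\omega$-semistable locus $V^{ss}$ is nonempty and has finite stabilizers. As in \cite{AL}, the superpotential does not enter the central charges.

Let $T\subset GL(V)$ be a torus that commutes with $G$ and contains the scalars and the R-symmetry. Choose a basis of $V\simeq\bC^N$ consisting of $H\times T$-weight vectors, with $H$-weights $D_i$ and rational R-charges $q_i$. Fix $a\in T$ with eigenvalues $a_i$, let $b\in T$ have eigenvalues $b_i=a_i^{-1}q^{q_i/2}$, and put
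\[
x_i(s)=b_is^{-D_i},\qquad
\Gamma(s)=\frac{\prod_{\alpha}\phi(s^\alpha)}{\prod_{i=1}^N\phi(x_i(s))},\qquad s\in H .
\]
We assume throughout that $|b_i|<1$ for all $i$. For $G=\bC^*$ this is the condition of \cite{AL} that a circle separates the two series of poles, after rescaling that circle to the unit circle. It allows $a=1$ if the R-charges are positive.

\subsection{Moment map}
Choose a maximal compact subgroup $K\supset H_c$ and a $K$-invariant Hermitian form on $V$, linear in the first argument. We arrange that the basis is orthonormal. Write $\xi\mapsto\xi^*$ for the corresponding adjoint on $\fg$, and put
\[
\mu(v)(\xi)=\langle\xi v,v\rangle,\qquad\text{so that}\qquad \mu(v)|_{\fh}=\sum_i|v_i|^2D_i .
\]
Elements of $M_\bR$ are regarded as functionals on $\fg$ that vanish on the root spaces.

We use the Kempf--Ness theorem \cite{King} together with the Iwasawa decomposition, in the following form.
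\begin{itemize}
\item[(KN)] We have $\mu^{-1}(\omega)\subset V^{ss}$. Let $G'\supset H$ be a connected reductive subgroup, and let $U'$ be the unipotent radical of a Borel subgroup of $G'$ containing $H$. For each $v\in V^{ss}$ there is exactly one $g\in\exp(L_\bR)U'$ such that $\mu(gv)$ and $\omega$ agree on $\fg'$.
\end{itemize}

\subsection{Effective cone}
The set $\Eff$ in \eqref{eq:kappa} is a closed cone, which need not be convex. The function $\kappa$ is continuous.

\begin{Lemma}\label{le:positive}
Let $\sigma\ne0$ and $t\ge0$. Suppose that some $v\in V^{\sigma\ge0}$ satisfies $\mu(v)=\omega-t\sigma$. Then $\omega(\sigma)>0$ and $\kappa(\sigma)>0$. In particular, $\omega$ and $\kappa$ are positive on $\Eff\setminus\{0\}$.
\end{Lemma}

\begin{proof}
We have $\omega(\sigma)=t|\sigma|^2+\sum_i|v_i|^2D_i(\sigma)$, and all terms are nonnegative. If the sum vanishes, then $t=0$ and $\sigma v=0$. This is impossible, because $t=0$ gives $v\in V^{ss}$. So $\omega(\sigma)>0$.

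The map $\xi\mapsto\xi v$ is injective on $\fg^{\sigma>0}$. For $t=0$ this holds because $v$ has finite stabilizer. For $t>0$ and $0\neq\xi\in\fg^{\sigma>0}$ it follows from
\[
\|\xi v\|^2-\|\xi^*v\|^2=\mu(v)([\xi^*,\xi])=t\,(\sigma,[\xi,\xi^*])=t\,([\sigma,\xi],\xi^*)>0 .
\]
This map sends $\fg^{\sigma\ge k}$ into $V^{\sigma\ge k}$. Hence
\[
\kappa(\sigma)=\int_0^\infty 2k\,\bigl(\dim V^{\sigma\ge k}-\dim\fg^{\sigma\ge k}\bigr)\,dk\ \ge\ 0 .
\]

Suppose that $\kappa(\sigma)=0$. Then $\fg^{\sigma\ge k}v=V^{\sigma\ge k}$ for all $k>0$. Passing to graded pieces gives $\fg^{\sigma=k}v_0=V^{\sigma=k}$ for $k>0$, where $v_0$ is the component of $v$ in $V^{\sigma=0}$. So the action map $G\times V^{\sigma\le0}\to V$ is a submersion at $(1,v_0)$, and its image meets $V^{ss}$. Thus $V^{\sigma\le0}$ contains a semistable point. This gives $\omega\in\Cone(D_i\mid D_i(\sigma)\le0)$, which contradicts $\omega(\sigma)>0$.

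Finally, let $\sigma\in\Eff$. Apply (KN) to $G$ and a Borel subgroup that preserves $V^{\sigma\ge0}$. This produces a vector $v$ as in the statement, with $t=0$.
\end{proof}

\section{Higgs branch: central charges}

\subsection{Fixed loci}
Let $\Lambda\subset H$ be a translate of a subtorus, for example a point $p$. We attach the following data to it.
\begin{itemize}
\item $S_\Lambda$ is the set of $i$ such that $x_i|_\Lambda$ is a constant $q^{-m}$ with $m\in\bZ_{\ge0}$, and $V_\Lambda$ is the span of the corresponding basis vectors.
\item $R_\Lambda$ is the set of roots such that $s^\alpha|_\Lambda$ is a constant $q^m$ with $m\in\bZ$. Its subset $R^+_\Lambda$ consists of the roots with $m>0$ and the positive roots with $m=0$.
\end{itemize}
Since $|b_i|<1$, we have
\begin{equation}\label{eq:half}
V_\Lambda\subset V^{\sigma>0}\qquad\text{for }\sigma\in\Log\Lambda .
\end{equation}
In particular $\mu$ is proper on $V_\Lambda$. Comparing weights, we see that a root vector $e_\alpha$ preserves $V_\Lambda$ if $\alpha\in R_\Lambda^+$, and maps $V_\Lambda$ into $V_\Lambda^\perp$ if $\alpha\notin R_\Lambda$. Define
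\[
\mu_\Lambda\colon V_\Lambda\to M_\bR\oplus\bC^{R_\Lambda^+},\qquad
\mu_\Lambda(v)=\Bigl(\sum_i|v_i|^2D_i,\ \bigl(\langle v,e_\alpha v\rangle\bigr)_{\alpha\in R^+_\Lambda}\Bigr).
\]
Its $\alpha$-component has weight $\alpha$ under $H_c$. For $v\in V_\Lambda$ and $\chi\in M_\bR$ we have
\begin{equation}\label{eq:mu}
\mu_\Lambda(v)=(\chi,0)\iff\mu(v)=\chi .
\end{equation}

For a point $p$, let $G_p\supset H$ be the connected reductive subgroup with roots $R_p$. Let $B_p=HU_p$ be its Borel subgroup with roots $R_p^+$, and put
\[
F_p=[(V_p\cap V^{ss})/B_p].
\]
If $F_p\ne\emptyset$, then $\Log p\in\Eff$ by \eqref{eq:half}.

\begin{Lemma}\label{le:Fp}
The point $(\omega,0)$ is a regular value of $\mu_p$, and $F_p\simeq[\mu_p^{-1}(\omega,0)/H_c]$ as compact oriented orbifolds. Here the right side is oriented by the complex structures of $V_p$, of $\bC^{R_p^+}$ and of $\mathrm{Lie}(H_c)\oplus M_\bR=\fh$.
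\end{Lemma}

\begin{proof}
By (KN) for $G_p$ and by \eqref{eq:mu}, each orbit of $\exp(L_\bR)U_p$ in $V_p\cap V^{ss}$ is free and meets $\mu_p^{-1}(\omega,0)$ exactly once. The real components of $\mu_p$ are the functions $\mu(\cdot)(\eta+\eta^*)$ with $\eta\in L_\bR\oplus\mathrm{Lie}(U_p)$. Let $\xi$ belong to the same space and let $\mu(v)=\omega$. The derivative of such a component along $\xi v$ is
\[
2\,\mathrm{Re}\langle(\eta+\eta^*)v,\xi v\rangle=\mathrm{Re}\langle(\eta+\eta^*)v,(\xi+\xi^*)v\rangle ,
\]
because the difference of the two sides is $\frac12\omega([\eta+\eta^*,\xi-\xi^*])=0$. The right side is a positive definite form in $(\eta,\xi)$, since $v$ has finite stabilizer. This proves regularity, transversality to the orbits and the agreement of orientations.
\end{proof}

\subsection{Elliptic branes}
A \emph{level} is a $W$-invariant integral symmetric form $Q$ on $L$ such that $Q(\alpha^\vee)$ is even for all coroots. We write $Q(\beta)=Q(\beta,\beta)$ and $Q\beta=Q(\beta,\cdot)\in M$. A virtual representation $\sum n_\nu s^\nu$ has level $\sum n_\nu\nu^2$.

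The \emph{K\"ahler parameter} $z$ ranges over the group $\cK$ of homomorphisms $L\to\bC^*$ that are trivial on coroots. Define $\zeta\in M_\bR$ by $|z^\beta|=|q|^{\zeta(\beta)}$. A function has level $Q$ and parameter $z$ if
\begin{equation}\label{eq:law}
\cE(q^\beta s)=z^\beta q^{-Q(\beta)/2}s^{-Q\beta}\,\cE(s),\qquad\beta\in L .
\end{equation}
Multiplication by $s^{t\omega}$, $t\in\bZ$, replaces $z$ by $zq^{t\omega}$. The limit point of the phase is reached as $t\to+\infty$.

Let $V^p$ be the span of the basis vectors with $x_i(p)\in q^\bZ$, and put
\[
\cP=\{p\in H\mid V^p\cap V^{ss}\ne\emptyset\}.
\]
For $p\in\cP$ the weights of $V^p$ span $M_\bR$. So $\cP$ is a finite union of $q^L$-orbits.

\begin{definition}
A brane on $[V/G]$ is a $W$-invariant holomorphic function on $H$ that satisfies \eqref{eq:law}. A brane on $\cX$ is a $W$-invariant holomorphic germ along $\cP$ that satisfies \eqref{eq:law}. Two such germs are identified if their Taylor series $\cE(pe^y)$ agree in $H^*_H(V^p\cap V^{ss})$ for all $p\in\cP$. An interpolation of a brane on $\cX$ is a brane on $[V/G]$ that restricts to it.
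\end{definition}

Thus branes on $\cX$ are the tautological classes in Grojnowski's model of elliptic cohomology \cite{Gr}, at the chosen equivariant parameter. For $G=\bC^*$ they are the sections of a line bundle on the scheme $\prod_{D_i>0}\theta(x_i)=0$, as in \cite{AL}.

\subsection{Central charges}
For $\beta\in L_\bQ$ put $d_i(\beta)=D_i(\beta)-q_i/2$. Let $V_\beta$ be the span of the basis vectors with $d_i(\beta)\in\bZ_{\ge0}$. Let $P_\beta\supset H$ be the connected group whose roots are those with $\alpha(\beta)\in\bZ_{\ge0}$. The $\bC^*_q$-fixed quasimaps that are nonsingular at infinity form the stacks $\cF_\beta=[(V_\beta\cap V^{ss})/P_\beta]$; compare \cite{AL,We}. Virtual localization, with the Gamma class included, leads to the series
\begin{equation}\label{eq:Kseries}
\sum_{\beta\in L_\bQ/W}\chi_T\Biggl(\cF_\beta,\ (\Gamma f)(q^\beta s)\,
\frac{\prod_{d_i(\beta)\in\bZ_{\ge0}}(1-a_i^{-1}s^{-D_i})}{\prod_{\alpha(\beta)\in\bZ_{\ge0}}(1-s^{-\alpha})}\Biggr).
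\end{equation}
Here $f=g\cE$, where $\cE$ is a brane and the \emph{insertion} $g$ is a $W$-invariant Laurent polynomial.

For $G=\bC^*$ and $g=1$ this is the central charge of \cite{AL}, in the form used in the proof of their Theorem~4.3. Their theta prefactor is absorbed into $\cE$. The shift $\cE(q^\beta s)$ accounts for the power of $z$, the level determinant and the orbifold Chern character. We work with the following localized form, which makes sense for every $a$ under consideration.

\begin{definition}
For a holomorphic germ $f$ along $\cP$ put
\[
Z^K(f)=\sum_{p\in\cP}\rho_p(f),\qquad
\rho_p(f)=\frac1{|W|}\int_{F_p}(\Gamma f)(pe^y)\,\frac{\prod_{i\in S_p}D_i(y)}{\prod_{\alpha\in R_p^+}\alpha(y)} .
\]
The elliptic central charge of $\cE$ with insertion $g$ is $Z^K(g\cE)$.
\end{definition}

The integrand is holomorphic at $y=0$. Since $V_p\subset V^p$, the term $\rho_p(g\cE)$ depends only on the class of $\cE$ as a brane on $\cX$.

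Let us compare the two series. Suppose that the group generated by the $a_i$ meets $q^\bZ$ only in $1$, which holds for very general $a$ and for $a=1$. Replace $P_\beta$ in \eqref{eq:Kseries} by a Borel subgroup and insert $|\mathrm{Stab}_W\beta|^{-1}\prod_{\alpha>0,\,\alpha(\beta)=0}(1-s^\alpha)$. This does not change the Euler characteristic, and the sum becomes $|W|^{-1}\sum_{\beta\in L_\bQ}$. The Lefschetz--Kawasaki formula writes each term as a sum over $p_0\in H$ of integrals over the fixed locus of $ap_0$ modulo the centralizer of $p_0$. By the assumption on $a$, this quotient is $F_p$ for $p=q^\beta p_0$, and $p$ determines $\beta$ and $p_0$. The Todd class and the normal bundle turn the fraction in \eqref{eq:Kseries} into the fraction in $\rho_p$. So \eqref{eq:Kseries} is $Z^K(f)$, with its terms grouped by $\beta$.

\section{Coulomb branch: the solid torus integral}

The \emph{solid torus partition function} of a holomorphic function $f$ on $H$ is
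\[
Z^{ST}(f)=\frac1{|W|}\int_{H_c}\Gamma f .
\]
It does not depend on $\omega$.

\subsection{Moving the contour}
We recall the Jeffrey--Kirwan residue from \cite{BV} and \cite[Section 2]{SV}. Let $H'$ be a torus of rank $d$, and let $D_i$, $i\in S$, be characters in an open half-space. Let $\chi$ lie in no proper subspace spanned by some of them. There is a linear functional $\JK_\chi$ on the germs at $0\in\mathrm{Lie}(H')$ whose denominators are products of the $D_i$, with the following properties.
\begin{itemize}
\item It depends only on the homogeneous part of degree $-d$, and it kills fractions whose denominators do not span.
\item For a basis $I\subset S$ it sends $1/\prod_{i\in I}D_i$ to $|\det D_I|^{-1}$ if $\chi\in\Cone(D_I)$, and to $0$ otherwise.
\item Let $\cY=[\{v\in\bC^S\mid\sum|v_i|^2D_i=\chi\}/H'_c]$, a compact toric orbifold. For a holomorphic germ $h$,
\begin{equation}\label{eq:toric}
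\JK_\chi\Bigl(h\Big/\prod_{i\in S}D_i\Bigr)=\int_{\cY}h .
\end{equation}
\end{itemize}

A \emph{layer} is a connected component of an intersection of divisors $\{x_i=q^m\}$ with $D_i\ne0$ and $m\in\bZ$. We count $H$ itself as a layer. There are finitely many layers modulo $q^L$. For $\gamma\in L_\bR$, let $\gamma_\Lambda$ be the point of the affine space $\Log\Lambda$ nearest to $\gamma$, and put $\Lambda_\gamma=\Lambda\cap\Log^{-1}(\gamma_\Lambda)$.

By avoiding countably many hyperplanes, we fix $\gamma_0$ such that the following holds for all $\gamma\in\gamma_0+L$ and all layers $\Lambda$.
\begin{itemize}
\item If $x_i$ is not constant on $\Lambda$, then $|x_i|\notin|q|^\bZ$ on $\Lambda_\gamma$.
\item The vector $\gamma-\gamma_\Lambda$ lies in no proper subspace of the normal space of $\Log\Lambda$ that is spanned by weights.
\end{itemize}
From now on $\gamma\in\gamma_0+L$. For each subtorus parallel to a layer, fix a complementary subtorus $H'$. If $\Phi$ has poles only on the polar divisors of the functions $1/\phi(x_i)$, put
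\[
\Res_{\Lambda,\gamma}\Phi=\int_{c\in\Lambda_\gamma}\JK_{\gamma-\gamma_\Lambda}\bigl(\Phi(ce^y)\bigr),\qquad y\in\mathrm{Lie}(H').
\]
For $\Lambda=H$ this is the integral of $\Phi$ over $\Log^{-1}(\gamma)$. If $\Res_{\Lambda,\gamma}\Phi\neq0$, then $\gamma-\gamma_\Lambda\in\Cone(D_i\mid i\in S_\Lambda)$. By \eqref{eq:half} this implies
\begin{equation}\label{eq:ball}
(\gamma-\gamma_\Lambda,\gamma_\Lambda)\ge0,\qquad\text{and so}\qquad|\gamma_\Lambda|\le|\gamma| .
\end{equation}
The number of layers with $|\gamma_\Lambda|\le|\gamma|$ grows at most polynomially in $|\gamma|$.

\begin{Lemma}\label{le:shift}
For every holomorphic function $f$ on $H$ we have $\int_{H_c}\Gamma f=\sum_\Lambda\Res_{\Lambda,\gamma}(\Gamma f)$.
\end{Lemma}

\begin{proof}
We work over the ball $|\Log s|<|\gamma|+1$. There $\Gamma f$ has the form $\Phi=h/(u_1\cdots u_k)$, where $h$ is holomorphic, $u_j=(1-y_j)^{n_j}$, and each $y_j$ is a nonconstant function $q^mx_i$ with $m\ge0$. We prove the formula for all such $\Phi$. Both sides are linear in $\Phi$.

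We first reduce to independent weights by the argument of Leinartas \cite{Lei}. If the weights of the $y_j$ are linearly dependent, there is a polynomial relation $\sum c_eu^e=0$. Choose $e_0$ of least total degree with $c_{e_0}\ne0$, and multiply $\Phi$ by
\[
1=-\sum_{e\ne e_0}(c_e/c_{e_0})\,u^{e-e_0}.
\]
Each $e-e_0$ that occurs has a positive entry, so each resulting fraction has fewer distinct factors in its denominator. By induction we may assume that the weights are independent. We rename them $D_1,\dots,D_k$.

Write $|y_j|=|q|^{-\ell_j(\Log s)}$. Then $\ell_j$ is affine with linear part $D_j$, and $\ell_j(0)<0$. For $J\subset\{1,\dots,k\}$ let $\gamma_J$ be the projection of $\gamma$ to $\{\ell_j=0,\ j\in J\}$. Write $\gamma-\gamma_J=\sum_{j\in J}t^J_jD_j$, and call $J$ \emph{active} if all $t_j^J$ are positive. We claim that, in commuting variables $\varepsilon_j^\pm$,
\begin{equation}\label{eq:signs}
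\prod_j\varepsilon_j^-=\sum_{J\text{ active}}\ \prod_{j\in J}(\varepsilon_j^--\varepsilon_j^+)\prod_{j\notin J}\varepsilon_j^{\operatorname{sign}\ell_j(\gamma_J)} .
\end{equation}
If all $\ell_j(\gamma)$ are negative, then only $J=\emptyset$ is active, because $|\gamma-\gamma_J|^2=\sum t_j^J\ell_j(\gamma)$. So \eqref{eq:signs} holds for such $\gamma$.

Now move $\gamma$ along a generic path. For fixed $J$, the $k$ functions $t_j^J$ ($j\in J$) and $\ell_j(\gamma_J)$ ($j\notin J$) have independent linear parts, so they vanish one at a time. For $j\notin J$ the function $t_j^{J\cup j}$ is a positive multiple of $\ell_j(\gamma_J)$, and $\gamma_J=\gamma_{J\cup j}$ where they vanish. Hence the terms that change come in pairs $J$, $J\cup j$ with the same remaining factors. Such a pair contributes $\varepsilon_j^-$ on one side of the wall and $\varepsilon_j^++(\varepsilon_j^--\varepsilon_j^+)$ on the other. This proves \eqref{eq:signs}.

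For $\sigma$ in the ball, the integral of $\Phi$ over $\Log^{-1}(\sigma)$ depends only on the signs of the $\ell_j(\sigma)$, by convexity and Cauchy's theorem. Active $J$ have $|\gamma_J|\le|\gamma|$, so we can substitute these integrals for the monomials in \eqref{eq:signs}. The left side becomes $\int_{H_c}\Phi$. The term of $J$ becomes an alternating sum over $2^{|J|}$ tori near $\Log^{-1}(\gamma_J)$. Apply the residue theorem in the variables $y_j$, $j\in J$, which define a finite covering $H'\to(\bC^*)^J$. It identifies this term with the sum of $\Res_{\Lambda,\gamma}\Phi$ over the components $\Lambda$ of $\{y_j=1,\ j\in J\}$. All other layers contribute zero, by the first two properties of $\JK$.
\end{proof}

\subsection{Contributions of the layers}
We now take $\gamma=n\omega+\gamma_0$, where $n$ runs over the positive integers with $n\omega\in L$.

\begin{Lemma}\label{le:local}
There is $\delta>0$ such that the following holds for all large $n$ and all holomorphic $f$.
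\begin{enumerate}
\item If $\Res_{\Lambda,\gamma}(\Gamma f)\ne0$, then some $v\in V_\Lambda$ satisfies $\mu(v)=(\gamma-\gamma_\Lambda)/n$.
\item Let $|\gamma_\Lambda|\le\delta n$. Then $\Res_{\Lambda,\gamma}(\Gamma f)$ equals $|W|\rho_p(f)$ if $\Lambda$ is a point $p\in\cP$, and it vanishes otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\chi=(\gamma-\gamma_\Lambda)/n$. For $c\in\Lambda_\gamma$ we can write
\[
(\Gamma f)(ce^y)=h(y)\prod_{\alpha\in R_\Lambda^+}\alpha(y)\Big/\prod_{i\in S_\Lambda}D_i(y)
\]
with $h$ holomorphic. By \eqref{eq:toric}, its residue is $\int_\cY h\prod\alpha$, where $\cY$ is the toric quotient of $V_\Lambda$ at $\chi$. The second component of $\mu_\Lambda$ is a smooth section of a vector bundle on $\cY$ with Euler class $\prod\alpha$. By \eqref{eq:mu}, its zeros are the solutions of $\mu(v)=\chi$. If there are none, the Euler class vanishes. This proves (1).

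In (2), the vector $\chi$ is as close to $\omega$ as we wish, once $\delta$ is small and $n$ is large. There are only finitely many maps $\mu_\Lambda$, and they are proper. If $\Lambda$ is not a point of $\cP$, then $V_\Lambda$ has no semistable point. So $\mu_\Lambda$ omits a neighbourhood of $(\omega,0)$, and (1) applies.

Let $\Lambda=p\in\cP$. By Lemma~\ref{le:Fp} and the equivariant Ehresmann theorem, $(\chi,0)$ is a regular value of $\mu_p$, and its fibre is $H_c$-equivariantly diffeomorphic to the fibre over $(\omega,0)$. Hence the section is transverse, with oriented zero locus $F_p$. The residue is therefore $\int_{F_p}h=|W|\rho_p(f)$.
\end{proof}

For $f=\sum_{\nu\in M}f_\nu s^\nu$ and $\sigma\in L_\bR$ we use the submultiplicative norm
\[
\|f\|_\sigma=\sum_\nu|f_\nu|\,(1+|\nu|)^N|q|^{\nu(\sigma)} .
\]

\begin{Lemma}\label{le:bound}
There is a constant $C_0$, independent of $n$, $\Lambda$ and $f$, such that
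\[
|\Res_{\Lambda,\gamma}(\Gamma f)|\le e^{C_0(1+|\sigma|)}|q|^{\kappa(\sigma)/2}\|f\|_\sigma,\qquad\sigma=\gamma_\Lambda .
\]
The same bound holds for $\rho_p(f)$, with $\sigma=\Log p$.
\end{Lemma}

\begin{proof}
The compact sets $\Lambda_\gamma$ fall into finitely many classes modulo $q^L$. Indeed, the layers do, and $(q^\beta\Lambda)_\gamma=q^\beta\Lambda_{\gamma-\beta}$. Moreover, the inner product is rational, so the projection of $L$ to the direction of $\Log\Lambda$ contains the stabilizer of $\Lambda$ in $L$ with finite index.

Hence there is $\epsilon>0$ with the following property. For $c\in\Lambda_\gamma$ and $|y|\le\epsilon$, the image of $x_i(ce^y)$ in $E$ stays at a fixed distance from $1$, unless $x_i|_\Lambda$ is a constant in $q^\bZ$.

Let $|x|=|q|^{-d}$. The product formula gives
\[
\log|\phi(x)|\le\tfrac12\max(d,0)^2\log|q|^{-1}+O(1+|d|).
\]
Equality holds, with the same form of error, if $x$ stays at a fixed multiplicative distance from the zeros of $\phi$. Near a zero it holds after the vanishing factor is removed. Thus $\Gamma(ce^y)\prod_{i\in S_\Lambda}D_i(y)$ is holomorphic for $|y|\le\epsilon$, and is bounded there by $e^{O(1+|\sigma|)}|q|^{\kappa(\sigma)/2}$.

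The maps $h\mapsto\JK_\chi(h/\prod_{i\in S_\Lambda}D_i)$ form a finite set of linear functionals on $N$-jets. So Cauchy's estimates give the bound. The statement about $\rho_p$ follows from Lemma~\ref{le:local}(2) with $n$ large.
\end{proof}

\begin{Proposition}\label{pr:monomial}
For every $\nu\in M$, the series $Z^K(s^\nu)$ converges absolutely and equals $Z^{ST}(s^\nu)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{le:positive}, $\kappa(\sigma)/|\sigma|^2$ has a positive lower bound on $\Eff\setminus\{0\}$. So the series converges absolutely by Lemma~\ref{le:bound}. By Lemmas~\ref{le:shift} and~\ref{le:local},
\begin{equation}\label{eq:split}
Z^{ST}(f)=\sum_{|\Log p|\le\delta n}\rho_p(f)+\frac1{|W|}\sum_{\delta n<|\gamma_\Lambda|\le|\gamma|}\Res_{\Lambda,\gamma}(\Gamma f)
\end{equation}
for all holomorphic $f$ and all large $n$.

We claim that there is $c>0$ such that, for large $n$, each nonzero term of the second sum has $\kappa(\gamma_\Lambda)\ge cn^2$. Otherwise there is a sequence of such terms with $n\to\infty$, with the same $V_\Lambda$, and with $\gamma_\Lambda/n\to\sigma$, where $|\sigma|\ge\delta$ and $\kappa(\sigma)\le0$. By \eqref{eq:half} we have $V_\Lambda\subset V^{\sigma\ge0}$. Lemma~\ref{le:local}(1) gives vectors $v_n\in V_\Lambda$ with $\mu(v_n)\to\omega-\sigma$. By properness they have a limit point $v$, and $\mu(v)=\omega-\sigma$. This contradicts Lemma~\ref{le:positive}.

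For $f=s^\nu$ the second sum is therefore at most $e^{O(n)}|q|^{cn^2/2}$ in absolute value, and it tends to zero.
\end{proof}

\subsection{The integral representation}

\begin{Theorem}[Central charges as solid torus partition functions]\label{th:main}
Let $Q$ be a level.
\begin{enumerate}
\item Suppose that $Q\le\kappa$ on $\Eff$. For each insertion $g$ there is a constant $C$ with the following property. Let $z$ satisfy
\begin{equation}\label{eq:domain}
\zeta(\sigma)>C|\sigma|\quad\text{for all nonzero }\sigma\in\Eff\text{ with }Q(\sigma)=\kappa(\sigma).
\end{equation}
Then for every brane $\cE$ on $[V/G]$ of level $Q$ and parameter $z$, the central charge converges absolutely and
\[
Z^K(g\cE)=Z^{ST}(g\cE).
\]
\item Let $Q$ be arbitrary, let $\cE$ be a brane on $[V/G]$ of level $Q$, and let $g$ be an insertion. There is a constant $C$ such that for all $A\ge1$ and all integers $t\ge1$,
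\[
\Bigl|Z^{ST}(gs^{t\omega}\cE)-\sum_{\omega(\Log p)<A}\rho_p(gs^{t\omega}\cE)\Bigr|\le e^{CA^2}\,t^N|q|^{tA}.
\]
\item Suppose that $Q(\sigma)>\kappa(\sigma)$ for some $\sigma\in\Eff$. Let $\cE$ be a brane on $\cX$ of level $Q$, with any parameter $z$, that has no zero on $\cP$. Then for some insertion $g$ the terms $\rho_p(g\cE)$ are unbounded.
\end{enumerate}
\end{Theorem}

By Lemma~\ref{le:positive}, condition \eqref{eq:domain} holds for $zq^{t\omega}$ when $t$ is large. It holds for all $z$ if $Q<\kappa$ on $\Eff\setminus\{0\}$. In (2), the term of $p$ is $p^{t\omega}$ times a polynomial in $t$. Taking $A$ to be a small multiple of $t$ gives an error $O(e^{-ct^2})$ with $c>0$. For the level of a virtual representation $\sum n_\nu s^\nu$, an example of a brane as in (3) is $\prod\theta(cs^\nu)^{n_\nu}$ with generic $c\in\bC^*$.

\begin{proof}
By \eqref{eq:law}, the Laurent coefficients of a brane on $[V/G]$ satisfy $\cE_\nu q^{\nu(\beta)}=z^\beta q^{-Q(\beta)/2}\cE_{\nu+Q\beta}$. Write $\sigma=\beta+\sigma_0$ with $\beta\in L$ and $\sigma_0$ in a fixed compact set. Then
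\[
\|\cE\|_\sigma\le(1+|Q\beta|)^N|q|^{\zeta(\beta)-Q(\beta)/2-Q(\beta,\sigma_0)}\|\cE\|_{\sigma_0}.
\]
Hence
\begin{equation}\label{eq:growth}
\|g\cE\|_\sigma\le C'e^{C_1|\sigma|}\,|q|^{\zeta(\sigma)-Q(\sigma)/2},
\end{equation}
where $C'$ does not depend on $\sigma$, and $C_1$ depends only on $Q$ and $g$.

(1) Let $f=g\cE$. We apply Lemma~\ref{le:bound} to each monomial and use \eqref{eq:growth}. With $\sigma=\Log p$, this gives
\[
\sum_p\sum_\nu|f_\nu\,\rho_p(s^\nu)|\le C'e^{C_0}\sum_{p\in\cP,\ \sigma\in\Eff}e^{(C_0+C_1)|\sigma|}\,|q|^{(\kappa-Q)(\sigma)/2+\zeta(\sigma)} .
\]
Choose $C$ with $e^{C_0+C_1}|q|^C<1$. On the part of $\Eff$ where $\zeta(\sigma)>C|\sigma|$, the terms decay exponentially. The rest of $\Eff$ is a closed cone, and by \eqref{eq:domain} the function $\kappa-Q$ is at least a positive multiple of $|\sigma|^2$ there. So the double series converges absolutely. By Proposition~\ref{pr:monomial},
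\[
Z^{ST}(f)=\sum_\nu f_\nu Z^{ST}(s^\nu)=\sum_\nu\sum_pf_\nu\,\rho_p(s^\nu)=Z^K(f).
\]

(2) We use \eqref{eq:split}. By \eqref{eq:ball}, for large $n$ a nonzero term of its second sum satisfies
\[
n\,\omega(\gamma_\Lambda)\ge|\gamma_\Lambda|\,(|\gamma_\Lambda|-|\gamma_0|)\ge\delta^2n^2/2 .
\]
Also, $\omega(\sigma)/|\sigma|$ has a positive lower bound on $\Eff\setminus\{0\}$. So we can choose $n=O(A)$ such that the first sum contains all nonzero $\rho_p$ with $\omega(\Log p)<A$, and all other nonzero terms of \eqref{eq:split} have $\omega(\gamma_\Lambda)\ge A$. There are polynomially many of these other terms, and they have $|\gamma_\Lambda|=O(A)$. By Lemma~\ref{le:bound} and \eqref{eq:growth}, each is at most $e^{O(A^2)}t^N|q|^{tA}$.

(3) We first find a sequence of nonempty fixed loci. Let $B\supset H$ be a Borel subgroup that preserves $V^{\sigma\ge0}$. The coarse space of $[(V^{\sigma\ge0}\cap V^{ss})/B]$ is nonempty and projective over $\operatorname{Spec}\bC[V]^G$. The scalars contract this base to a point, so Borel's theorem gives a $T$-fixed point. Thus there is $v\in V^{\sigma\ge0}\cap V^{ss}$ whose stabilizer in $B\times T$ maps onto $T$ with finite kernel. The identity component of this stabilizer is a torus. After moving $v$ by $B$, we may assume that it lies in $H\times T$.

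It follows that $pv=bv$ for some $p\in H$, and that some $\lambda\in L$ acts on $v$ with a single positive weight. The set of $\beta$ with $v\in V^{\beta>0}$ and $Q(\beta)>\kappa(\beta)$ is an open cone. It contains $\sigma+\epsilon\lambda$ for small $\epsilon>0$. Choose $\beta\in L$ in this cone such that no root and no nonzero weight vanishes on $\beta$, and put $p_n=q^{n\beta}p$. For large $n$ the sets $S=S_{p_n}$ and $R^+=R^+_{p_n}$ do not depend on $n$. Neither does $F=F_{p_n}$, and $F$ is nonempty because $v\in V_{p_n}$.

Next we estimate $\rho_{p_n}$. Write $\Gamma=\Theta\Psi$, where
\[
\Theta=\frac{\prod_{\alpha(\beta)>0}\theta(s^{-\alpha})}{\prod_{D_i(\beta)>0}\theta(x_i)},\qquad
\Psi=\prod_{\alpha(\beta)>0}(1-s^\alpha)\;\frac{\prod_{D_i(\beta)>0}\phi(q/x_i)}{\prod_{D_i(\beta)\le0}\phi(x_i)} .
\]
The function $\Psi(q^{n\beta}s)$ tends to a nonzero constant, exponentially fast and locally uniformly. By quasi-periodicity there are $c\ne0$ and $\eta\in M$ with
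\[
(\Theta\cE)(q^{n\beta}s)=c^nq^{-n^2(Q-\kappa)(\beta)/2}s^{n\eta}\,(\Theta\cE)(s).
\]
The germ $u(y)=(\Theta\cE)(pe^y)\prod_{i\in S}D_i(y)/\prod_{\alpha\in R^+}\alpha(y)$ is a unit. The polynomial $\pi(\nu)=\int_Fu\,e^\nu$ on $M$ has leading term $u(0)\int_F\nu^{d}/d!$, where $d=\dim F$. By Lemma~\ref{le:Fp}, $F$ maps injectively to the flag bundle $[\mu^{-1}(\omega)/H_c]$ over $\cX$, so some $\nu\in M$ is ample on $F$. Therefore $\pi\neq0$.

Choose $\nu\in M$ with $\pi(\nu)\ne0$ and $\nu(\beta)<(w\nu)(\beta)$ for all $w\ne1$ in $W$. Put $g=\sum_ws^{w\nu}$. Then $q^{-n\nu(\beta)}g(q^{n\beta}s)$ tends to $s^\nu$ exponentially fast. Hence
\[
\rho_{p_n}(g\cE)=c_1c_2^n\,q^{-n^2(Q-\kappa)(\beta)/2}\bigl(\pi(\nu+n\eta)+o(1)\bigr),\qquad c_1c_2\ne0 .
\]
Since $\pi(\nu+n\eta)$ is a nonzero polynomial in $n$, this sequence is unbounded.
\end{proof}

\subsection{Interpolation}
We say that a property holds for \emph{generic} $z$ if it holds outside a nowhere dense analytic subset of $\cK$. We call $\omega$ \emph{$H$-generic} if it lies in no cone spanned by fewer than $\operatorname{rank}H$ weights. This is automatic when $G$ is a torus. Put
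\[
\Eff^H=\{\sigma\mid\omega\in\Cone(D_i\mid D_i(\sigma)\ge0)\}\supset\Eff,\qquad
\kappa_\sigma=\sum_{D_i(\sigma)>0}D_i^2-\sum_{\alpha>0}\alpha^2 .
\]
The forms $\kappa_\sigma$ are the quadratic pieces of $\kappa$.

\begin{Theorem}[Grade restriction rule in any rank]\label{th:EGRR}
Let $Q$ be a level and let $z$ be generic.
\begin{enumerate}
\item If $Q\le\kappa$ on $\Eff$, then each brane on $\cX$ has at most one interpolation.
\item If $\omega$ is $H$-generic and $Q-\kappa_\sigma$ is positive semidefinite for all $\sigma\in\Eff^H$, then each brane on $\cX$ has an interpolation.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Suppose first that $Q$ is degenerate on the central cocharacters. By $W$-invariance there is a central $\beta\ne0$ with $Q\beta=0$. Then a nonzero brane on $[V/G]$ exists only if $z^\beta\in q^\bZ$, and there is nothing to prove.

Otherwise, let $c$ run over the connected centre of $G$. The map $\cE(s)\mapsto\cE(cs)$ identifies the finite-dimensional space of branes on $[V/G]$ with parameter $z$ and the space with parameter $\beta\mapsto z^\beta c^{-Q\beta}$. These parameters fill a component of $\cK$. So restriction to $\bigoplus_{p\in\cP/q^L}H_H^*(V^p\cap V^{ss})$ is given by a matrix that is holomorphic in $c$.

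Suppose that this matrix is not injective for any $c$. Cramer's rule gives a holomorphic family $\cE_c$ in its kernel that is not identically zero. Fix an insertion $g$. By Theorem~\ref{th:main}(1), the holomorphic function $c\mapsto Z^{ST}(g\cE_c)$ vanishes on a nonempty open set, so it vanishes everywhere. Thus the $W$-invariant function $\Gamma\cE_c$ on $H_c$ is orthogonal to all $W$-invariant Laurent polynomials. Hence $\cE_c=0$ for all $c$, a contradiction.

(2) We use triangular products of theta functions, as in the construction of abelian elliptic stable envelopes \cite{AO}. In this proof we apply the terms level and parameter to any function that satisfies a law of the form \eqref{eq:law}, without $W$-invariance.

Let $f$ represent a brane on $\cX$. Put $\Delta=\prod_{\alpha>0}\theta(s^\alpha)$ and $\theta_J=\prod_{j\in J}\theta(x_j)$. Let $\cI$ be the ideal sheaf generated by the $\theta_J$ with $\omega\notin\Cone(D_i\mid i\notin J)$. It is stable under $W$ and $q^L$. Its germs at $p$ vanish in $H_H^*(V^p\cap V^{ss})$. Indeed, such a $\theta_J$ is divisible by the Euler class of a bundle with a nowhere vanishing section, namely the coordinates $v_j$ of $V^p$ with $j\in J$.

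\emph{Step 1: a filtration.} Choose generic numbers $u_i>0$. For $J\subset\{1,\dots,N\}$ let
\[
m(J)=\min\Bigl\{\sum u_it_i\ \Big|\ t_i\ge0,\ \sum t_iD_i=\omega,\ t_j=0\text{ for }j\in J\Bigr\}\in(0,\infty].
\]
The vertices of the polyhedron $\{t\ge0,\ \sum t_iD_i=\omega\}$ correspond to the bases $I$ with $\omega\in\Cone(D_I)$. Define $\sigma_I\in\Eff^H$ by $D_i(\sigma_I)=u_i$ for $i\in I$, and put $J_I=\{j\mid D_j(\sigma_I)>u_j\}$. The numbers $\omega(\sigma_I)$ are distinct, and on the polyhedron
\[
\sum_iu_it_i=\omega(\sigma_I)+\sum_{j\notin I}\bigl(u_j-D_j(\sigma_I)\bigr)t_j .
\]
This formula shows that $m(J_I)=\omega(\sigma_I)<m(J_I\cup i)$ for $i\in I$. It also shows that $m(J)=\omega(\sigma_I)$ implies $J\supset J_I$.

The ideals $(\theta_J\mid m(J)\ge c)$ therefore form a finite filtration from $\mathcal O_H$ down to $\cI$, with one step for each $I$. The quotient at step $I$ is generated by $\theta_{J_I}$ and is killed by the $\theta(x_i)$ with $i\in I$. The latter functions cut out a reduced discrete set $\Sigma_I\subset H$.

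\emph{Step 2: interpolation on $H$.} We construct a holomorphic function $\Phi$ on $H$, with the transformation law of $f\Delta$, such that $\Phi-f\Delta\in\cI$ along $\cP$. We work down the filtration, adding a function $\vartheta\,\theta_{J_I}$ at step $I$. It is enough to show that $\vartheta$ can take arbitrary values at representatives of $\Sigma_I/q^L$.

Since $D_j(\sigma_I)>0$ for $j\in I\cup J_I$, the required level of $\vartheta$ is $\sum_{i\in I}D_i^2+Q'$ with $Q'$ integral and positive semidefinite. A generic translate of $\sum_{\beta\in L/\ker Q'}q^{Q'(\beta)/2}s^{Q'\beta}$ has level $Q'$ and no zero on $\Sigma_I$. We take it as one factor of $\vartheta$. It remains to treat the level $\sum_{i\in I}D_i^2$, with a parameter that is a fixed translate of $z$.

The map $(x_i)_{i\in I}\colon H/q^L\to E^I$ is an abelian covering of some degree $d$, and $\Sigma_I/q^L$ is its fibre over the identity. Our line bundle is the pullback of exactly $d$ line bundles $\boxtimes_{i\in I}\mathcal O([w_i])$ with $w_i\in E$. Their sections pull back to eigenvectors for the $d$ different characters of the deck group. So they restrict to a basis on the fibre, provided that no $w_i$ is the identity. Write $\omega=\sum_{i\in I}\omega_iD_i$. Replacing $z$ by $ze^{\tau\omega}$ multiplies $w_i$ by $e^{\tau\omega_i}$. All $\omega_i$ are positive, so the condition holds for generic $z$.

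\emph{Step 3: symmetrization.} Put $\cE=|W|^{-1}\sum_ww(\Phi/\Delta)$. It is $W$-invariant, satisfies \eqref{eq:law}, and has at most simple poles on the divisors $s^\alpha=q^m$. The reflection $r(s)=q^{m\alpha^\vee}w_\alpha(s)$ fixes such a divisor pointwise. For any $W$-invariant $h$ that satisfies \eqref{eq:law} we have
\begin{equation}\label{eq:reflect}
h(r(s))=(q^{-m}s^\alpha)^{mQ(\alpha^\vee)/2}\,h(s).
\end{equation}
The factor equals $1$ on the divisor, while the leading term of a simple pole changes sign under $r$. So $\cE$ is holomorphic.

Let $h=\cE-f$. Each $\Delta/w\Delta$ is a monomial up to sign, so
\[
h\Delta=\frac1{|W|}\sum_w\frac{\Delta}{w\Delta}\,w(\Phi-f\Delta)\in\cI .
\]
Fix $p\in\cP$ and put $\tilde h(y)=e^{Q(\Log p,\,y)}h(pe^y)$. Then $\tilde h\prod_{\alpha\in R_p^+}\alpha$ vanishes in $H_H^*(V^p\cap V^{ss})$. By \eqref{eq:reflect}, $\tilde h$ is invariant under the Weyl group $W_p$ of $G_p$, so it comes from $H_{G_p}^*(V^p\cap V^{ss})$. Integration along the flag variety of $G_p$ now gives $|W_p|\,\tilde h=0$ in cohomology. Thus $\cE$ interpolates $f$.
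\end{proof}

\begin{Corollary}\label{co:perfect}
Suppose that $\omega$ is $H$-generic and that $\kappa$ agrees on $\Eff^H$ with a level $Q$. For generic $z$, every brane on $\cX$ of level $Q$ has exactly one interpolation. In the domain \eqref{eq:domain}, its central charge converges and equals the solid torus partition function of the interpolation.
\end{Corollary}

\begin{proof}
The set $\Eff^H$ is a union of full-dimensional simplicial cones. For generic $\sigma'\in\Eff^H$ we have $\kappa_{\sigma'}=Q$. Every $\sigma\in\Eff^H$ is close to such a $\sigma'$, and then $\kappa_{\sigma'}-\kappa_\sigma$ is a sum of squares. So Theorem~\ref{th:EGRR} and Theorem~\ref{th:main}(1) apply.
\end{proof}

\subsection{Wall crossing}
Let $\omega_\pm$ define two phases $\cX_\pm$ with effective cones $\Eff_\pm$. They need not be adjacent. By a \emph{family} we mean branes $\cE_z$ of level $Q$, meromorphic in $z\in\cK$, such that $\cE_{zq^\chi}=s^\chi\cE_z$ for all characters $\chi$ of $G$.

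\begin{Proposition}\label{pr:wall}
Suppose that $Q\le\kappa$ on $\Eff_+$, and let $\cE_z$ be a family on $[V/G]$. Then $Z^K(g\cE_z|_{\cX_+})$ continues meromorphically to all of $\cK$. If $Q\le\kappa$ on $\Eff_-$, the continuation equals $Z^K(g\cE_z|_{\cX_-})$ in the domain \eqref{eq:domain} for $\cX_-$. In any case this series is its asymptotic expansion along $zq^{t\omega_-}$, $t\to+\infty$, for $z$ away from the poles.

If $\cX_+$ and $Q$ are as in Corollary~\ref{co:perfect}, then every family on $\cX_+$ is the restriction of exactly one family on $[V/G]$.
\end{Proposition}

\begin{proof}
The continuation is $Z^{ST}(g\cE_z)$, and we apply Theorem~\ref{th:main} to both phases. For the last statement, invert the holomorphic matrix from the proof of Theorem~\ref{th:EGRR}(1). The relation $\cE_{zq^\chi}=s^\chi\cE_z$ follows from uniqueness.
\end{proof}

\section{Examples}

\subsection{Rank one}
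Let $G=\bC^*$ and $\omega>0$. Then $\Eff=\bR_{\ge0}$, and there $\kappa$ is the level $\sum_{D_i>0}D_i^2$ used in \cite{AL}. So Corollary~\ref{co:perfect} recovers \cite[Theorem 4.3]{AL}, and shows that its convergence hypothesis always holds for small $z$.

At a higher level, convergence of one particular series does not imply the identity; compare \cite[Remark 4.4]{AL}. Indeed, take $\cE=\vartheta\prod_{D_i>0}\theta(x_i)$ with $\vartheta\neq0$ of positive level. All its central charges are zero, but $Z^{ST}(g\cE)\ne0$ for some $g$.

\subsection{Framed symmetric quivers}
Take a symmetric quiver and add any arrows from and to a framing vertex. Let $G$ be the product of the general linear groups at the other vertices, and let $\omega$ be the product of their determinants. Assume that $V^{ss}\ne\emptyset$. The representation $V$ need not be self-dual.

The nonzero weights have the form $\sigma_x-\sigma_y$ or $\pm\sigma_x$. A set of weights whose cone contains $\omega=\sum_x\sigma_x$ must join the framing to each index $x$ by a directed path. Hence $\omega$ is $H$-generic, and $\Eff^H$ lies in the positive orthant. On this orthant $\kappa$ is a level, so Corollary~\ref{co:perfect} applies. This covers the noncommutative Hilbert schemes, including the ambient space of the Hilbert scheme of points in $\bC^3$.

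\subsection{Grassmannians}
Let $G=GL_k$, $V=\Hom(\bC^n,\bC^k)$ and $\omega=\det$, with $2\le k\le n$. Then $\Eff$ is the positive orthant, and there $\kappa=(n-k)\sum\sigma_i^2+(\sum\sigma_i)^2$. The level $\ell\sum\sigma_i^2+\ell'(\sum\sigma_i)^2$ satisfies \eqref{eq:range} exactly when
\[
\ell+\ell'\le n-k+1,\qquad \ell+k\ell'\le n .
\]
Corollary~\ref{co:perfect} applies to $(\ell,\ell')=(n-k,1)$.

For generic $a$ in the diagonal torus of $GL_n$, its conclusion also holds for $(\ell,\ell')=(n-k+1,0)$. At this level the branes on $[V/G]$ form the $k$-th symmetric power of a space of dimension $n-k+1$. So both spaces of branes have dimension $\binom nk$, and restriction is bijective by Theorem~\ref{th:EGRR}(1). Thus the condition $Q=\kappa$ is not necessary in general. We do not know whether it is necessary for tori.

\subsection{The Hirzebruch surface $\mathbb F_1$}
Let $G=(\bC^*)^2$ act with weights $(1,0)$, $(1,0)$, $(0,1)$, $(-1,1)$. Take $\omega=(1,1)$ and generic $a\in(\bC^*)^4$. Then $\Eff$ is the positive quadrant, and
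\[
\kappa(1,0)=\kappa(0,1)=2,\qquad\kappa(1,1)=3 .
\]
The branes on $\cX$ form a space of dimension $4$. For generic $z$, the branes on $[V/G]$ form a space of dimension $\det Q$ if $Q$ is positive definite, and of dimension $0$ otherwise.

Suppose that $Q$ satisfies \eqref{eq:range} and that all branes can be interpolated for generic $z$. Then $0<Q_{11},Q_{22}\le2$ and $\det Q\ge4$, so $Q=2\sigma_1^2+2\sigma_2^2$. This form takes the value $4>3$ at $(1,1)$, a contradiction. By Theorem~\ref{th:main}(3), there is therefore no level at which all central charges converge and all branes can be interpolated.

\subsection{A model where abelianization does not suffice}\label{ss:negative}
Let $G=GL_2\times GL_7$ act on $V=(\bC^2)^{\oplus2}\oplus\Hom(\bC^2,\bC^7)^{\oplus4}$, and let $\omega$ be the product of the determinants. The weights are $\sigma_i$ and $\tau_j-\sigma_i$, and
\[
\omega=\sigma_1+8\sigma_2+\sum_j(\tau_j-\sigma_2).
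\]
So the cocharacter with $\sigma_1=\tau_1=1$ and all other entries zero lies in $\Eff^H$. On it $\kappa=2+4-1-6=-1$. If the numerator of $\Gamma$ is treated as a brane with an insertion for the maximal torus, then \eqref{eq:range} fails for the abelian model already when $Q=0$. Theorem~\ref{th:main} nevertheless gives the exact identity for $G$ at this level.

\end{document}
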